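\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}

\title{Graphs and normal digraphs of fixed valency with almost logarithmically many eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph or normal digraph has more distinct eigenvalues than its diameter. If it has $n$ vertices and fixed valency $k$, it therefore has $\Omega(\log n)$ distinct eigenvalues. How close to this bound can one come? There are only finitely many distance-regular graphs of each valency $k\geq 3$, and the de Bruijn and butterfly graphs have about $\log^2 n$ distinct eigenvalues. We show that the lower bound is almost attained. For every $k\geq 3$ we construct connected $k$-regular graphs, with girth tending to infinity, that have at most $\log n\,(\log\log n)^2$ distinct eigenvalues. The same bound holds for normal digraphs of any prescribed girth. More generally, we show that the largest order $N(k,d)$ of a connected $k$-regular graph with at most $d+1$ distinct eigenvalues satisfies $\log N(k,d)=d^{1-o(1)}\log k$ as $d\to\infty$, uniformly in $k\geq3$. The main tool lowers the valency of any regular graph from $r$ to $k$ while multiplying the number of distinct eigenvalues by only $O(\log^3 r)$. It rests on a recursive construction with projective planes. As a further application, we find connected cubic graphs whose eigenvalues all have algebraic degree $O((\log\log n)^3)$.

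\medskip
\noindent{\small Keywords: Distinct eigenvalues, Moore bound, Normal digraphs, Distance-regular graphs, Projective planes.}\\
{\small AMS subject classification: 05C50, 05E30, 05C35}
\end{abstract}

\section{Introduction}

We identify a finite {\it digraph} $\G$ on $n$ vertices with its {\it adjacency matrix} $\A$, a $(0,1)$-matrix with zero diagonal. It is a {\it graph} if $\A=\A^t$, it is {\it normal} if $\A\A^t=\A^t\A$, and it is {\it $k$-regular} if all row and column sums of $\A$ equal $k$. {\it Connected} always means strongly connected, and $D$ denotes the diameter. The {\it girth} of a graph is the length of a shortest undirected cycle; for other digraphs it is the length of a shortest directed cycle. We write $\nu(\G)=d+1$ for the number of distinct eigenvalues of $\A$.

If $\G$ is connected and normal, then $\A$ is diagonalizable and its first $D+1$ powers are independent. Hence $D\leq d$. For a $k$-regular graph the Moore bound now gives
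\begin{equation}\label{moore}
n\leq 1+k+k(k-1)+\cdots+k(k-1)^{d-1}\leq k^d+1,
\end{equation}
and for a $k$-regular normal digraph it gives $n\leq 1+k+\cdots+k^d$. In both cases $\nu(\G)\geq\log_k n$ when $k\geq2$.

The inequality $D\leq d$ is the starting point of the spectral theory of distance-regularity. Distance-regular graphs and digraphs have $D=d$. The spectral excess theorem of Fiol and Garriga \cite{FG}, and its extension to normal digraphs by Omidi \cite{O}, recognize them by a single numerical equality. When the valency is fixed, however, these extremal objects run out. Bang, Dubickas, Koolen and Moulton \cite{BDKM} proved the Bannai--Ito conjecture that only finitely many distance-regular graphs have a given valency $k\geq3$. Leonard and Nomura \cite{LN} showed that a distance-regular digraph that is not a graph has girth at most $8$, unless it is a directed cycle or a coclique extension of one. These theorems leave open whether the spectrum of a large graph of fixed valency can be nearly as small as that of a distance-regular graph.

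\begin{question}\label{q1}
For fixed $k\geq3$ and large $n$, how few distinct eigenvalues can a connected $k$-regular graph, or normal digraph, on $n$ vertices have?
\end{question}

This is the degree--diameter problem with $d$ in the place of $D$. Let $N(k,d)$ be the largest order of a connected $k$-regular graph with at most $d+1$ distinct eigenvalues. Letting the valency vary, we arrive at a wider question.

\begin{question}\label{q2}
How close is $N(k,d)$ to the bound \eqref{moore}?
\end{question}

Question \ref{q1} also arises for interconnection networks, where load can be balanced exactly in $d$ rounds of communication between neighbours \cite{DFM}. For this reason Els\"asser, Kr\'alovi\v{c} and Monien \cite{EKM} constructed sparse graphs with polylogarithmically many eigenvalues, and Cvetkovi\'c and Davidovi\'c \cite{CD} studied the product of $\nu(\G)$ and the maximum valency under the name {\it tightness}. The undirected de Bruijn and Kautz graphs \cite{DT} and the butterfly graphs \cite{EKM} have bounded valency and $\Theta(\log^2n)$ distinct eigenvalues. The hypercube also has tightness $\Theta(\log^2 n)$. We know of no earlier family that lowers the exponent $2$ in either statement. For bounded valency these examples have order $\exp(\Theta(\sqrt d))$, whereas \eqref{moore} allows $\exp(\Theta(d))$.

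We show that the correct exponent is $1$. For every $k\geq 3$ there are connected $k$-regular graphs with girth tending to infinity and
\begin{equation}\label{headline}
\nu(\G)\leq \log n\,(\log\log n)^2 ;
\end{equation}
see Theorem \ref{fixed}, which also covers normal digraphs of any prescribed girth. In particular, tightness $(\log n)^{1+o(1)}$ is attained by cubic graphs. For Question \ref{q2} we prove in Theorem \ref{main} that there is an absolute constant $c>0$ with
$$\log N(k,d)\geq \frac{c\,d\log k}{(1+\log_k d)^{2}}$$
for all $k\geq3$ and all large $d$. This determines $\log N(k,d)$ up to a constant factor when $d$ is at most polynomial in $k$, and up to a factor $O(\log^2d)$ in general. We do not decide whether the factor $(\log\log n)^2$ in \eqref{headline} can be removed altogether.

The graphs are obtained from Hamming graphs by replacing each vertex with a gadget. Such replacements are well known. They occur in the replacement product \cite{RVW}, and they were used to create spectral gaps by Koll\'ar and Sarnak \cite{KS} and by Mim \cite{M}. It is also known, from spectral decimation, that a gadget whose boundary vertices are fully symmetric transforms spectra in a simple way \cite{MT}. The difficulty is that we need arbitrarily many boundary vertices, bounded valency and very few eigenvalues, all at once. We therefore ask only that the numbers of walks between boundary vertices be symmetric, and we call such a gadget a {\it hub}. The new step is Theorem \ref{square}: a projective plane roughly squares the number of boundary vertices of a hub, while the spectrum grows by only a constant factor. Iterating it gives a valency reduction for arbitrary regular graphs; see Theorem \ref{reduction}.

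The construction also controls algebraic degrees. A connected $k$-regular graph whose eigenvalues have degree at most $\delta$ over $\mathbb{Q}$ has bounded order; see \cite{MSS}. The bound is doubly exponential in a power of $\delta$, and Corollary \ref{degree} shows that growth of this kind does occur.

\section{Hubs and minimal polynomials}

This section introduces hubs and describes the spectrum of a graph assembled from copies of one hub. It is convenient to allow loops for the time being. A {\it looped graph} is a symmetric $(0,1)$-matrix, so that a loop contributes $1$ to the valency. Throughout, $k\geq 3$.

Let $\A$ be a real symmetric matrix and $y$ a real vector. Write $\mu_{\A,y}$ for the monic polynomial $p$ of least degree with $p(\A)y=0$. We use three standard facts, which underlie the local spectra of \cite{FG}.
\begin{itemize}
\item[(a)] The degree of $\mu_{\A,y}$ is the dimension of the span of $y,\A y,\A^2y,\ldots$. Its roots are the eigenvalues whose eigenspaces are not orthogonal to $y$.
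\item[(b)] The polynomial $\mu_{\A,y}$ is determined by the {\it moments} $\langle y,\A^\ell y\rangle$, $\ell\geq0$, given up to a common positive factor. Indeed, $\|p(\A)y\|^2=\langle y,p(\A)^2y\rangle$.
\item[(c)] If $\A$ and $y$ are rational, then $\mu_{\A,y}$ has rational coefficients.
\end{itemize}

A {\it hub} of valency $k$ is a connected looped graph $H$, with adjacency matrix $\B$, together with a set $T$ of $m\geq2$ vertices, called {\it terminals}, satisfying two conditions.
\begin{itemize}
\item[(H1)] The terminals have valency $k-1$ and carry no loops. All other vertices have valency $k$.
\item[(H2)] For every $\ell\geq0$ there are numbers $\alpha_\ell,\beta_\ell$ such that the $T\times T$ submatrix of $\B^\ell$ is $\alpha_\ell I+\beta_\ell J/m$, where $J$ is the all-ones matrix.
\end{itemize}
By (b) and (H2), all non-zero vectors that are supported on $T$ and have sum zero share one minimal polynomial with respect to $\B$. The {\it index} $t(H)$ is the larger of its degree and the degree of $\mu_{\B,\mathbf{1}_T}$. Note that $t(H)\leq\nu(H)$. Condition (H2) certainly holds if a group of automorphisms of $H$ preserves $T$ and is doubly transitive on it.

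\begin{lemma}\label{base}
For every $k\geq3$ there is a hub $H_0$ of valency $k$ with at least $\max\{k,4\}$ terminals, at most $5k$ vertices, and $t(H_0)\leq\nu(H_0)\leq15$.
\end{lemma}

\begin{proof}
For $k\geq4$ take the complete graph $K_k$, with every vertex a terminal.

For $k=3$ take $15$ vertices $x_i,y_i,z_i$ ($i\in\mathbb{Z}_5$), with edges $x_iy_i$, $x_iz_i$, $y_iy_{i+1}$ and $z_iz_{i+2}$. This is the Petersen graph with its spokes subdivided. Let the $x_i$ be the terminals. The shift $i\mapsto i+1$ is an automorphism, and so is the map $x_i\mapsto x_{2i}$, $y_i\mapsto z_{2i}$, $z_i\mapsto y_{2i}$. Together they generate a group that is doubly transitive on the terminals.
\end{proof}

Now take disjoint copies of a hub $H$, indexed by a finite set $X$. Their union has adjacency matrix $\tilde\B=I_X\otimes\B$. The elements of $P=X\times T$ are called {\it ports}, and $\R^P$ denotes the space of vectors supported on $P$. Let $\E$ be the orthogonal projection onto $\R^P$. Let $\Pi$ be the orthogonal projection onto the vectors in $\R^P$ that are constant on each set $\{x\}\times T$. Then (H2) says that
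\begin{equation}\label{compress}
\E\tilde\B^\ell\E=\alpha_\ell\E+\beta_\ell\Pi .
\end{equation}
Adding edges and loops among the ports gives a matrix
$$\A=\tilde\B+\C,\qquad\text{where }\ \C=\C^t=\E\C\E .$$

\begin{lemma}\label{assembly}
With this notation the following hold.
\begin{itemize}
\item[\rm(i)] For each $\ell\geq0$ there is a polynomial $w_\ell$ in two non-commuting variables, depending only on $H$, such that $\E\A^\ell y=w_\ell(\C,\Pi)y$ for all $y\in\R^P$.
\item[\rm(ii)] If a subspace $Y\subseteq\R^P$ is invariant under $\C$ and $\Pi$, then $\deg\mu_{\A,y}\leq t(H)\dim Y$ for all $y\in Y$.
\item[\rm(iii)] If an eigenvector of $\A$ vanishes on $P$, then its eigenvalue is an eigenvalue of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Expand $(\tilde\B+\C)^\ell$, and use $\C=\E\C\E$ and $y=\E y$. This writes $\E\A^\ell y$ as a sum of terms
$$(\E\tilde\B^{i_0}\E)\,\C\,(\E\tilde\B^{i_1}\E)\,\C\cdots\C\,(\E\tilde\B^{i_s}\E)\,y .$$
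Now apply \eqref{compress}, noting that $\E$ is the identity on $\R^P$.

(ii) The space $Y$ has a basis of vectors $z$ with $\Pi z=0$ or $\Pi z=z$. By \eqref{compress}, the moments of such a vector with respect to $\tilde\B$ are $\alpha_\ell\|z\|^2$ or $(\alpha_\ell+\beta_\ell)\|z\|^2$, respectively. So $\deg\mu_{\tilde\B,z}\leq t(H)$ by (b). Hence $W=\sum_{\ell\geq0}\tilde\B^\ell Y$ has dimension at most $t(H)\dim Y$. By \eqref{compress} we have $\E W\subseteq Y$, and therefore $\C W=\C\E W\subseteq Y\subseteq W$. Thus $W$ is $\A$-invariant, and (a) applies.

(iii) Such an eigenvector is annihilated by $\C$, so it is an eigenvector of $\tilde\B$.
\end{proof}

\section{Hubs from projective planes}

Here we first substitute a hub for the vertices of a regular graph. We then apply this substitution to the incidence graph of a projective plane to obtain a much larger hub.

Let $H$ be a hub of valency $k$ with $m$ terminals. Let $\G$ be a connected $r$-regular graph with vertex set $X$, where $r\leq m$. Take one copy of $H$ for each $x\in X$, and assign distinct ports of this copy to the $r$ edges at $x$ in any way. For each edge of $\G$, join the two ports assigned to it. Put a loop on every port that was not assigned. The result, denoted by $\G[H]$, is a connected $k$-regular looped graph.

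\begin{proposition}\label{replace}
We have
$$\nu(\G[H])\leq\nu(H)+(4\nu(\G)+2)\,t(H).$$
If all eigenvalues of $\G$ are integers, then every eigenvalue of $\G[H]$ that is not an eigenvalue of $H$ has degree at most $2t(H)$ over $\mathbb{Q}$.
\end{proposition}

\begin{proof}
Put $t=t(H)$, and write the adjacency matrix of $\G[H]$ as $\A=\tilde\B+\C$. On $\R^P$ the matrix $\C$ is a symmetric permutation matrix.

Let $f\in\R^X$ be an eigenvector of $\G$ with eigenvalue $\theta$. Let $y\in\R^P$ take the value $f(x)$ on every port of the copy $x$, and put $z=\C y$. The entries of $z$ on the copy $x$ have sum $(\theta+m-r)f(x)$. With $\sigma=(\theta+m-r)/m$ we get
$$\C y=z,\qquad \C z=y,\qquad \Pi y=y,\qquad \Pi z=\sigma y,$$
and also $\|z\|^2=\|y\|^2$ and $\langle y,z\rangle=\sigma\|y\|^2$. By Lemma \ref{assembly}(i), the moments of $y$ and of $z$ with respect to $\A$, divided by $\|y\|^2$, depend on $\theta$ but not on $f$. The same is then true of $\mu_{\A,y}$ and $\mu_{\A,z}$. By Lemma \ref{assembly}(ii), both have degree at most $2t$.

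As $f$ varies, the vectors $y$ and $z$ span $\operatorname{im}\Pi+\C\operatorname{im}\Pi$. The orthogonal complement of this space in $\R^P$ is $\C$-invariant and is annihilated by $\Pi$. So it is spanned by non-zero vectors $v$ with $\Pi v=0$ and $\C v=\pm v$. By the same two parts of Lemma \ref{assembly}, $\mu_{\A,v}$ depends only on the sign and has degree at most $t$.

Let $\xi$ be an eigenvalue of $\A$ but not of $H$. By Lemma \ref{assembly}(iii), its eigenspace is not orthogonal to $\R^P$, and hence not orthogonal to one of the vectors $y$, $z$, $v$. By (a), $\xi$ is a root of one of the polynomials above. Their degrees add up to at most $4t\nu(\G)+2t$.

If all eigenvalues of $\G$ are integers, the spanning vectors $y,z,v$ can be chosen rational. The last assertion then follows from (c).
\end{proof}

\begin{theorem}[Squaring a hub]\label{square}
Let $H$ be a hub of valency $k$ with $m$ terminals, and let $q$ be a prime power with $q+2\leq m$. Then there is a hub $H'$ of valency $k$ with $q^2+q+1$ terminals and $2(q^2+q+1)|V(H)|$ vertices such that
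$$t(H')\leq7t(H)\qquad\text{and}\qquad\nu(H')\leq\nu(H)+32t(H).$$
\end{theorem}

\begin{proof}
Let $\G$ be the point--line incidence graph of a projective plane of order $q$. It is $(q+1)$-regular, and its distinct eigenvalues are $\pm(q+1)$ and $\pm\sqrt q$. Since $m\geq q+2$, every copy of $H$ in $\G[H]$ has a port with a loop. Choose one such port in the copy of each point, and delete its loop. Let $H'$ be the resulting looped graph, with the chosen ports as terminals. It is connected and satisfies (H1). Write its adjacency matrix as $\A=\tilde\B+\C$.

The ports fall into five classes:
\begin{itemize}
\item[] $P_1$: the terminals of $H'$, one in the copy of each point;
\item[] $P_2$: the ports with a loop in the copies of points, $m-q-2$ in each;
\item[] $P_3$: for each incident pair $(p,L)$, the port assigned to it in the copy $p$;
\item[] $P_4$: for each incident pair $(p,L)$, the port assigned to it in the copy $L$;
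\item[] $P_5$: the ports with a loop in the copies of lines, $m-q-1$ in each.
\end{itemize}
Thus each port in $P_1,\ldots,P_4$ determines a point $p$, and each port in $P_3,P_4,P_5$ determines a line $L$.

Let $f$ be a real function on the points with sum zero, and put $h(L)=\sum_{p\in L}f(p)$. Two distinct points lie on exactly one line, so
\begin{equation}\label{plane}
\sum_{L\ni p}h(L)=(q+1)f(p)+\sum_{p'\neq p}f(p')=qf(p).
\end{equation}
For $i=1,2,3,4$, let $f_i$ be the vector with entries $f(p)$ on $P_i$ and zero elsewhere. For $i=3,4,5$, let $h_i$ be the vector with entries $h(L)$ on $P_i$ and zero elsewhere. Put $\bar f=f_1+f_2+f_3$ and $\bar h=h_4+h_5$. The operator $m\Pi$ replaces the entry at each port by the sum over all ports of the same copy. Using \eqref{plane} for $h_3$, we obtain the following table.
$$
\begin{array}{c|c|c}
y&\C y&m\Pi y\\ \hline
f_1&0&\bar f\\
f_2&f_2&(m-q-2)\bar f\\
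f_3&f_4&(q+1)\bar f\\
f_4&f_3&\bar h\\
h_3&h_4&q\bar f\\
h_4&h_3&(q+1)\bar h\\
h_5&h_5&(m-q-1)\bar h
\end{array}
$$
No coefficient in the table depends on $f$. By Lemma \ref{assembly}(i), $\E\A^\ell f_1$ is therefore a linear combination of these seven vectors with coefficients independent of $f$. All of them except $f_1$ vanish on $P_1$. Hence the $P_1\times P_1$ submatrix of $\A^\ell$ acts as a scalar on the vectors with sum zero. Being symmetric, it also has the all-ones vector as an eigenvector, so it is a linear combination of $I$ and $J$. This proves (H2) for $H'$.

The seven vectors span a space invariant under $\C$ and $\Pi$. So do the five characteristic vectors of $P_1,\ldots,P_5$. Lemma \ref{assembly}(ii) gives
$$\deg\mu_{\A,f_1}\leq7t(H)\qquad\text{and}\qquad\deg\mu_{\A,\mathbf{1}_{P_1}}\leq5t(H).$$
Thus $t(H')\leq7t(H)$.

By (a), at most $2t(H')\leq14t(H)$ eigenvalues of $H'$ have an eigenvector that does not vanish on $P_1$. An eigenvector that vanishes on $P_1$ remains an eigenvector, with the same eigenvalue, when the deleted loops are restored. So all other eigenvalues of $H'$ are eigenvalues of $\G[H]$. By Proposition \ref{replace} there are at most $\nu(H)+18t(H)$ of these.
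\end{proof}

\section{Valency reduction and the Moore bound}

We now iterate Theorem \ref{square} and deduce our answer to Question \ref{q2}. From here on,
$$\gamma=\log_27=2.807\ldots\qquad\text{and}\qquad c_1=170\cdot6^\gamma .$$

\begin{theorem}[Valency reduction]\label{reduction}
Let $k\geq3$ and $r\geq1$, and put $\lambda=\max\{1,\log_kr\}$. For every connected $r$-regular graph $\G$ on $n$ vertices there is a connected $k$-regular looped graph $\G^*$, with at least one loop and with between $n$ and $5k^5r^8n$ vertices, such that
$$\nu(\G^*)\leq c_1\lambda^\gamma\,\nu(\G).$$
If all eigenvalues of $\G$ are integers, then all eigenvalues of $\G^*$ have degree at most $c_1\lambda^\gamma$ over $\mathbb{Q}$.
\end{theorem}

\begin{proof}
Let $H_0$ be the hub of Lemma \ref{base}, with $m_0$ terminals. Let $q_0\geq2$ be the largest power of $2$ with $q_0+2\leq m_0$. Then $q_0\leq k\leq m_0\leq2q_0+1\leq q_0^3$. Put $q_j=q_0^{2^j}$.

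Suppose that $H_j$ is a hub with at least $q_j+2$ terminals. Theorem \ref{square} with $q=q_j$ gives a hub $H_{j+1}$ with $q_j^2+q_j+1\geq q_{j+1}+2$ terminals. This defines $H_j$ for all $j$. By induction,
\begin{equation}\label{growth}
t(H_j)\leq15\cdot7^j,\qquad \nu(H_j)\leq15+32\cdot15\cdot\frac{7^j-1}{6}\leq80\cdot7^j .
\end{equation}
Since $2(q^2+q+1)\leq q^4$ for $q\geq2$, and $q_0q_1\cdots q_{j-1}\leq q_j$, we also have $|V(H_j)|\leq5kq_j^4$.

Choose the least $j$ with $q_j\geq r$. If $j\geq1$, then $q_{j-1}<r$, so $q_j<r^2$ and
$$2^j<\frac{2\log r}{\log q_0}\leq6\log_kr .$$
In all cases, therefore, $q_j\leq kr^2$ and $7^j\leq(6\lambda)^\gamma$.

Take $\G^*=\G[H_j]$. Its order is as stated, and it has a loop because $H_j$ has more than $r$ terminals. By Proposition \ref{replace} and \eqref{growth},
$$\nu(\G^*)\leq(60\nu(\G)+110)\,7^j\leq c_1\lambda^\gamma\nu(\G).$$
The eigenvalues of $H_j$ are closed under algebraic conjugation, so each has degree at most $\nu(H_j)$. The last assertion now follows from Proposition \ref{replace} and \eqref{growth}.
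\end{proof}

Loops are removed by a direct product with a directed cycle.

\begin{lemma}\label{loops}
Let $\Sigma$ be a connected $k$-regular looped graph with at least one loop and with adjacency matrix $\A$. Let $R_g$ be the permutation matrix of a $g$-cycle, $g\geq2$. Then $\A\otimes R_g$ is a connected $k$-regular normal digraph with at most $g\nu(\Sigma)$ distinct eigenvalues. It is a graph if $g=2$, and it has girth $g$ if $g\geq3$.
\end{lemma}

\begin{proof}
The matrix $\A\otimes R_g$ has zero diagonal and line sums $k$. It is normal, and it is symmetric when $g=2$. Its eigenvalues are the products of eigenvalues of $\A$ with $g$-th roots of unity. Because of the loop, any two vertices of $\Sigma$ are joined by walks of every large length, so the product is connected. Its closed walks have lengths divisible by $g$, and the loop gives one of length $g$.
\end{proof}

\begin{theorem}[Near-sharpness of the Moore exponent]\label{main}
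There are absolute constants $c>0$ and $d_0$ such that the following hold for all $k\geq3$ and $d\geq d_0$, where $\Lambda=1+\log_kd$.
\begin{itemize}
\item[\rm(i)] $k^{\,cd/\Lambda^{\gamma-1}}\leq N(k,d)\leq k^d+1$.
\item[\rm(ii)] For every $g\geq3$ there is a connected $k$-regular normal digraph of girth $g$ with at most $gd$ distinct eigenvalues and at least $k^{\,cd/\Lambda^{\gamma-1}}$ vertices.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bound in (i) is \eqref{moore}. For the rest, put
$$s=kd=k^\Lambda\qquad\text{and}\qquad b=\left\lfloor\frac{d}{4c_1(2\Lambda)^\gamma}\right\rfloor .$$
As $\Lambda\leq1+\log_3d$, there is an absolute $d_0$ such that $b\geq1$ for $d\geq d_0$. For such $d$ we have $b\geq d/(8c_1(2\Lambda)^\gamma)$.

Let $\G$ be the Hamming graph that is the Cartesian product of $b$ copies of $K_s$. It has $s^b$ vertices, valency $r=b(s-1)\leq s^2$, and the $b+1$ distinct eigenvalues $r-si$, $0\leq i\leq b$. In Theorem \ref{reduction} we thus have $\lambda\leq2\Lambda$, and so
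$$\nu(\G^*)\leq c_1(2\Lambda)^\gamma(b+1)\leq2c_1(2\Lambda)^\gamma b\leq d/2 .$$
The order of $\G^*$ is at least $s^b=k^{\Lambda b}\geq k^{\,cd/\Lambda^{\gamma-1}}$, where $c=1/(56c_1)$. Lemma \ref{loops} gives (i) with $g=2$ and (ii) with $g\geq3$.
\end{proof}

\begin{corollary}
As $d\to\infty$, we have $\log N(k,d)=d^{1-o(1)}\log k$ uniformly in $k\geq3$. For each fixed $a>0$, we have $\log N(k,d)=\Theta(d\log k)$ in the range $d_0\leq d\leq k^a$.
\end{corollary}

\section{Fixed valency, girth and algebraic degree}

This last section answers Question \ref{q1}. One further substitution removes all short cycles, so that the graphs become locally indistinguishable from the $k$-regular tree. It uses the well-known fact that homology covers preserve symmetry and increase the girth; compare \cite[Chapter 19]{Bi}.

\begin{lemma}\label{girth}
For all $k\geq3$ and $g\geq3$ there is a hub $H$ of valency $k$, with $k$ terminals, such that $\G[H]$ is a graph of girth at least $g$ for every connected $k$-regular graph $\G$.
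\end{lemma}

\begin{proof}
Let $\Delta$ be a finite connected $k$-regular graph that is $2$-arc-transitive, that is, transitive on ordered paths of length two. Let $\Delta'$ be the connected cover corresponding to the kernel of $\pi_1(\Delta)\to H_1(\Delta;\mathbb{Z}_2)$. This kernel is characteristic and has finite index. So $\Delta'$ is a finite regular cover to which every automorphism lifts, and it is again $2$-arc-transitive. A cycle of $\Delta'$ projects to a closed non-backtracking walk that uses each edge an even number of times. The edges of that walk contain a cycle, so the girth of $\Delta'$ is at least twice that of $\Delta$. Starting from $K_{k+1}$, we may therefore assume that $\Delta$ has girth at least $g$.

Delete a vertex $v$ of $\Delta$ to obtain $H$, and take the neighbours of $v$ as terminals. A finite connected vertex-transitive graph has no cut vertex, so $H$ is connected. The stabilizer of $v$ is doubly transitive on the terminals, so $H$ is a hub.

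In $\G[H]$ there are no loops, and every port lies on exactly one edge between copies. A cycle inside one copy has length at least $g$. Any other cycle enters some copy at one terminal and next leaves it at a different terminal. Distinct terminals are at distance at least $g-2$ in $H$, so this cycle also has length at least $g$.
\end{proof}

\begin{theorem}\label{fixed}
Let $k\geq3$ and $g\geq3$. There are infinitely many connected $k$-regular graphs of girth at least $g$, and infinitely many connected $k$-regular normal digraphs of girth $g$, whose order $n$ and number $\nu$ of distinct eigenvalues satisfy
$$\nu\leq\log n\,(\log\log n)^2 .$$
\end{theorem}

\begin{proof}
Implied constants may depend on $k$ and $g$. For every large $d$, Theorem \ref{main} gives a graph, and a normal digraph of girth $g$, with
\begin{equation}\label{both}
\nu=O(d)\qquad\text{and}\qquad\log n=\Omega\bigl(d/(\log d)^{\gamma-1}\bigr).
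\end{equation}
In the case of the graph $\G$, pass to $\G[H]$ with $H$ as in Lemma \ref{girth}. This makes the girth at least $g$, and \eqref{both} still holds by Proposition \ref{replace}.

From \eqref{both} we get $\log d=O(\log\log n)$, and hence
$$\nu=O\bigl(\log n\,(\log\log n)^{\gamma-1}\bigr).$$
Since $\gamma-1<2$ and $n\to\infty$ as $d\to\infty$, the stated inequality holds for all large $d$.
\end{proof}

Letting $g\to\infty$ gives the sequence in \eqref{headline}. Every connected graph of maximum valency $k\geq2$ has $\log n\leq\nu\log k$, so its tightness $k\nu$ is at least $\log n$. The cubic graphs of Theorem \ref{fixed} come within a factor $3(\log\log n)^2$ of this bound.

Finally, we apply the valency reduction to hypercubes.

\begin{corollary}\label{degree}
Fix $k\geq3$. Let $M(\delta)$ be the largest order of a connected $k$-regular graph all of whose eigenvalues have degree at most $\delta$ over $\mathbb{Q}$. There is a constant $c_2=c_2(k)$ such that, for all large $\delta$,
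$$\exp\bigl(\exp(\delta^{1/3})\bigr)\leq M(\delta)\leq\exp\bigl(\exp(c_2\delta^2)\bigr).$$
\end{corollary}

\begin{proof}
The minimal polynomial of an eigenvalue of such a graph is a monic integer polynomial of degree at most $\delta$ with all roots in $[-k,k]$. Its coefficients are at most $(2k)^\delta$ in absolute value. So there are $\exp(O(\delta^2))$ possible eigenvalues, and \eqref{moore} gives the upper bound.

For the lower bound let $\delta\geq c_1$ and $r=\lfloor k^{(\delta/c_1)^{1/\gamma}}\rfloor$. The $r$-dimensional hypercube is $r$-regular and has integer eigenvalues. Apply Theorem \ref{reduction} to it, and then Lemma \ref{loops} with $g=2$, which replaces each eigenvalue $\xi$ by $\pm\xi$. The result is a connected $k$-regular graph with at least $2^r$ vertices whose eigenvalues have degree at most $\delta$. As $1/\gamma>1/3$, we have $2^r\geq\exp(\exp(\delta^{1/3}))$ for large $\delta$.
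\end{proof}

\end{document}
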